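# Finite heat shields for de Sitter space

Claude

*Autonomous unpublished manuscript*

We determine how well a wall of finite strength screens a cavity of fixed size from the radiation of the de Sitter horizon, for a scalar field of any mass in any dimension. No finite wall screens forever, but a strong wall does so for an exponentially long time. We obtain the exact exponent governing the response of a detector at the center as a function of time, and show that the rest of the cavity is screened at least as well. We also find the least wall weight needed to hold the response below a given level for a given time. A slab is asymptotically optimal for long exposures, and a Pöschl-Teller barrier for short ones. The known screening by perfect mirrors in two dimensions is a limiting case.

## I. INTRODUCTION

Horizons have temperatures. Hawking established this for black holes [1], and Unruh showed how a particle detector gives such a temperature an operational meaning [2]. In de Sitter space with Hubble constant $H$, an inertial detector comes to equilibrium at $T_{\rm dS}=1/\beta=H/2\pi$ [3].[^1] This bath surrounds every observer, so it is natural to ask whether any region can be kept colder.

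Davies, Thomas, and Zahariade showed that one can [4]. They confined a massless field in $1+1$ dimensions between perfect mirrors at fixed physical separation, and found a state in which static detectors are never excited. Comoving mirrors, studied earlier in [5], do not have this effect. Reference [4] left higher dimensions and massive fields open, and proposed the cold cavity as an ingredient of a heat engine driven by the horizon.

A perfect mirror, however, isolates the cavity by assumption. A physical wall transmits a little at every frequency, and almost everything above some cutoff. Imagine building a wall from a limited supply of material and exposing it to the horizon. How cold does the interior stay, for how long, and how should the material be arranged?

Several lines of work bear on this question. Partially transmitting mirrors are familiar from the Casimir effect [6], and their stationary effects near a black hole horizon were studied recently in [7]. The competition between Boltzmann and tunneling factors is central to the theory of thermal escape [8], where the successive depletion of discrete levels has also been analyzed [9]. Potentials and media that make a single resonance as narrow as possible are characterized in [10,11], and sum rules limit the bandwidth of absorbers [12]. To our knowledge, none of this work controls all the modes of a cavity over exponentially long times, or optimizes a wall against a thermal spectrum.

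We obtain two principal results. Let $\mathcal N$ measure the largest excitation rate, summed over detector gaps, reached during an exposure of duration $T$. For a strong wall with a nonincreasing profile, the first result is that at the center

$$\ln\frac1{\mathcal N}\simeq\min_{\omega\ge0}\Big\{\beta\omega+\big[\text{(tunneling exponent at }\omega)-\ln HT\big]_+\Big\},\tag{1}$$

where $[y]_+=\max(y,0)$. The second concerns the weight $\Lambda$ of the wall, defined in Eq. (4). Among all spherical walls, the least weight that achieves a given $\mathcal N$ and $T$ is

$$\Lambda\simeq\begin{cases}T_{\rm dS}\,\ln(1/\mathcal N)\,\ln HT,&\ln HT\ge(1+\sqrt2)\ln(1/\mathcal N),\\[2pt] \pi^{-1}T_{\rm dS}\,\ln^2(1/\mathcal N),&\ln HT\ll\ln(1/\mathcal N).\end{cases}\tag{2}$$

Between these regimes we determine it to within a factor $4/\pi$. The precise statements are Eqs. (31), (32), (38), and (39).

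Section II fixes notation, and Sec. III briefly treats perfect mirrors. In Sec. IV we construct the state of a leaky cavity and bound its noise. Sections V and VI derive the two principal results, and Sec. VII discusses them.

[^1]: Units are such that $\hbar=c=k_B=1$. From Sec. II onward we also set $H=1$, so that $\beta=2\pi$.

## II. SETUP AND NOTATIONS

The static patch of $(d+1)$-dimensional de Sitter space, $d\ge1$, has the metric

$$ds^2=\frac{dt^2-d\sigma^2}{\cosh^2\sigma}-r^2d\Omega_{d-1}^2,\qquad r=\tanh\sigma .\tag{3}$$

The field obeys $(\Box+m^2+U)\varphi=0$, where $m^2\ge0$ includes any curvature coupling. The wall is a bounded potential $U(\sigma)\ge0$ that vanishes outside $a\le\sigma\le b$, and the cavity is $\sigma<a$. We define

$$V=\frac{U}{\cosh^2\sigma},\qquad \Lambda=\int V\,d\sigma=\int U\,dr .\tag{4}$$

If $U$ is proportional to the density of the wall material, as a squared plasma frequency is, then $\Lambda$ is proportional to the Killing mass per unit area, summed over the layers of the wall. We assume $\Lambda\ge1$. Below, $c$ and $C$ denote positive constants that may depend on $d$, $m$, $a$, and the position of the detector.

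The field equation is $\partial_t^2\varphi+A\varphi=0$, where $A\ge0$ acts on $L^2(r^{d-1}d\sigma\,d\Omega)$ with quadratic form

$$\langle\varphi,A\varphi\rangle=\int r^{d-1}d\sigma\,d\Omega\left[|\partial_\sigma\varphi|^2+\frac{|\nabla_\Omega\varphi|^2}{\sinh^2\sigma}+\Big(\frac{m^2}{\cosh^2\sigma}+V\Big)|\varphi|^2\right].\tag{5}$$

Let $\nu=(d-1)/2$, and let $Y_j$ be real orthonormal spherical harmonics of degree $l=l(j)$. For $d=1$ the values $l=0,1$ label even and odd functions. Setting $\varphi=r^{-\nu}\psi\,Y_je^{-izt}$ gives

$$-\psi''+(V_l+V)\psi=z^2\psi,\qquad V_l=\frac{L_l}{\sinh^2\sigma}+\frac{\mu^2}{\cosh^2\sigma},\tag{6}$$

with $L_l=(l+\nu)(l+\nu-1)$ and $\mu^2=m^2-\nu(\nu+1)$. We write $z=\omega+i\epsilon$ with $\epsilon\ge0$.

We use standard one-dimensional scattering theory [13]. Let $\psi_l$ be the solution regular at the origin, with $r^{-\nu}\psi_0\to1$ there. Let $f_l\sim e^{iz\sigma}$ be the outgoing solution, and let $J_l=f_l\psi_l'-f_l'\psi_l$. Neither $J_l(z)$ nor $f_l(b,z)$ vanishes for $\epsilon\ge0$. A zero with $\epsilon>0$ would contradict the positivity of (5), and a zero at real $z\ne0$ would violate flux conservation. A zero at $z=0$ would give a nonzero static solution on which (5), or its restriction to $\sigma>b$, vanishes. Such a solution would have to be constant, which is impossible in either case.

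The functions

$$K_j(z;x)=\frac{2\,r^{-\nu}\psi_l\,Y_j}{J_l}\tag{7}$$

describe propagation from the horizon to the point $x$. The modes $-i\omega K_j(\omega;x)$, $\omega>0$, have incoming part $r^{-\nu}Y_je^{-i\omega\sigma}$ and are complete with measure $d\omega/2\pi$. For a square integrable profile $p$ supported in the cavity, we denote the smeared functions by $K_j[p]$. We set $\mathcal K=\sum_j|K_j|^2$, both at a point and for a profile.

We shall need a few estimates. The radial components of $y=(A-z^2)^{-1}p$ are

$$y_j(\sigma)=\frac1{J_l}\left[f_l(\sigma)\int_0^\sigma\psi_l\,p_j+\psi_l(\sigma)\int_\sigma^\infty f_l\,p_j\right].\tag{8}$$

In particular, $y_j=\frac12K_j[p]f_l$ for $\sigma>a$. By the spectral theorem,

$$\int_{-\infty}^\infty\|y\|^2d\omega=\frac{\pi}{2\epsilon}\langle p,(A+\epsilon^2)^{-1}p\rangle .\tag{9}$$

Completeness gives $\int\mathcal K[p](\omega)\,d\omega=4\pi\langle p,A^{-1}p\rangle$. The time-domain kernels $\check K_j(u)=\int K_j(\omega)e^{-i\omega u}d\omega/2\pi$ vanish in the cavity for $u<-a$, by causality. Plancherel's theorem therefore gives

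$$\int_{-\infty}^\infty\mathcal K[p](\omega+i\epsilon)\,d\omega\le4\pi e^{2\epsilon a}\langle p,A^{-1}p\rangle .\tag{10}$$

To bound the right side, take $a/2\le\sigma\le a\le\sigma'\le b$ on a radial ray. Then $|\varphi(\sigma)|^2\le2|\varphi(\sigma')|^2+2b\int_{a/2}^b|\partial_\sigma\varphi|^2$. Averaging over $\sigma'$ with weight $V/\Lambda$ and using Poincaré's inequality in the cavity bounds $\|\varphi\|^2_{\sigma<a}$ by $C(1+b)\langle\varphi,A\varphi\rangle$. Hence

$$\langle p,A^{-1}p\rangle\le C(1+b)\|p\|^2 .\tag{11}$$

Pointlike detectors reduce to smeared ones. For an integer $n>d/4$, a local parametrix of the elliptic operator $A^n$ gives $\delta_x=A^np_1+p_0$. Here $p_0$ and $p_1$ are square integrable, supported in the cavity, and independent of the wall. Thus

$$K_j(z;x)=z^{2n}K_j[p_1]+K_j[p_0].\tag{12}$$

Finally, in the cavity $w=r^{-\nu}\psi_0$ obeys $w''+2\nu(r'/r)w'+(z^2-m^2/\cosh^2\sigma)w=0$. The first-derivative term can only lower $|w'|^2+(1+|z|^2)|w|^2$, so Grönwall's inequality gives

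$$\max_{\sigma\le a}|\psi_0|+\frac{|\psi_0'(a)|}{|z+i|}\le Ce^{\epsilon a}.\tag{13}$$

A static detector at $x$, with real switching function $\chi$ and redshifted gap $E$, has the response

$$\mathcal F(E)=\int dt\,dt'\,\chi(t)\chi(t')\,e^{-iE(t-t')}G^+(t,x;t',x),\tag{14}$$

where $G^+$ is the Wightman function.

## III. PERFECT MIRRORS

Replace the wall by a Dirichlet condition at $\sigma=a$. The spectrum of $A$ in the cavity is then discrete, and Eq. (5) shows that its eigenvalues $\omega_n^2$ are positive. In terms of real normalized eigenfunctions $\varphi_n$, the ground state has

$$G_0^+=\sum_n\frac{\varphi_n(x)\varphi_n(x')}{2\omega_n}e^{-i\omega_n(t-t')} .\tag{15}$$

For long switching times the response per unit time is

$$\dot{\mathcal F}_0(E)=\pi\sum_n\frac{\varphi_n(x)^2}{\omega_n}\,\delta(E+\omega_n),\tag{16}$$

which is zero for $E>0$. The screening found in [4] therefore holds for every $d$ and every $m^2\ge0$, and does not rely on conformal symmetry. This is an application of the standard construction of ground states on static spacetimes [14]. Radiation from the horizon plays no role here, because none of it can enter.

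## IV. LEAKY MIRRORS

We now restore the finite wall. Its ground state, which we again denote by $G_0^+$, contains only positive frequencies and so also has zero excitation rate. Expanding in the modes (7), one finds that the thermal state at temperature $T_{\rm dS}$ is this ground state plus a classical Gaussian random wave. The wave is specified by the derivatives $\xi_j(v)$ of its incoming parts, where $v=t+\sigma$. These are independent stationary processes with

$$\mathbb E\,\xi_j(v)\xi_j(v')=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega(v-v')},\qquad S=\frac{|\omega|/2}{e^{\beta|\omega|}-1}.\tag{17}$$

To describe an initially cold cavity, we turn this radiation on over one Hubble time and leave it on. With $h(v)=\frac12(1+\operatorname{erf}v)$, we take

$$G^+=G_0^++\mathbb E\,\Phi(t,x)\Phi(t',x'),\qquad\Phi=\sum_j\int dv\,\check K_j(t-v;x)\,h(v)\,\xi_j(v).\tag{18}$$

This is a mixture of coherent states, and hence a legitimate quantum state. The envelope is analytic so that the switching does not itself supply high-frequency quanta. For a perfect mirror $\Phi$ vanishes in the cavity, and we recover Sec. III.

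Let $N(t,x)=\mathbb E\,\Phi(t,x)^2$, and let $\mathcal N(T,x)=\sup_{t\le T}N(t,x)$. Equation (14) gives

$$\int_0^\infty(\mathcal F-\mathcal F_0)\,dE=\pi\int\chi^2N\,dt ,\tag{19}$$

so $\pi N$ is the excess excitation rate summed over gaps. For each individual gap, a detector switched off by time $T$ has $0\le\mathcal F-\mathcal F_0\le\mathcal N(T,x)\left(\int|\chi|dt\right)^2$.

We first bound $N$ from above. We have

$$N=\sum_j\int\frac{d\omega}{2\pi}S(\omega)\left|\int du\,e^{i\omega u}\check K_j(u)\,h(t-u)\right|^2 ,$$

and $S\le C/\cosh\gamma'\omega$ for any $\gamma'<\beta$. The norm with spectral weight $1/\cosh\gamma'\omega$ is dual to that of the Hardy space on the strip $|\operatorname{Im}u|<\gamma'/2$. Multiplication by a bounded analytic function on the strip is therefore bounded in this norm.

Write $\check K_j\,h=[\check K_je^{-\epsilon u}]\,[e^{\epsilon u}h(t-u)]$. The first factor has transform $K_j(\omega+i\epsilon)$. The second is bounded on the strip by $Ce^{\epsilon t}$ for $0\le\epsilon\le2$. We use Eq. (12) and absorb the powers of $z$ by lowering $\gamma'$. For every $\gamma<\beta$, this yields

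$$N(t,x)\le C_\gamma\,e^{2\epsilon t}\sum_{i=0,1}\int d\omega\,e^{-\gamma|\omega|}\,\mathcal K[p_i](\omega+i\epsilon).\tag{20}$$

Taking $\epsilon=0$ and $\epsilon=2$ and using Eqs. (10) and (11), we obtain

$$N(t,x)\le C(1+b)\min(1,e^{4t}).\tag{21}$$

As $t\to\infty$, the multipliers $h(t-u)$ are uniformly bounded and tend strongly to $1$ on $L^2$, which is dense in the weighted space. The correlations of $\Phi$ thus converge to their thermal values. Every finite wall eventually lets the cavity reach $T_{\rm dS}$.

We next bound the noise from below. The transform of $h$ is $\hat h(z)=ie^{-z^2/4}/z$, and Plancherel's theorem gives

$$\int dt\,e^{-2\epsilon t}N=\int\frac{d\omega}{2\pi}\,\mathcal K(\omega+i\epsilon;x)\int\frac{d\omega'}{2\pi}\,S(\omega')\,|\hat h(\omega-\omega'+i\epsilon)|^2.\tag{22}$$

Since $S\ge e^{-\beta|\omega|}/2\beta$, the range $|\omega'-\omega|\le\epsilon\le1$ contributes at least $ce^{-\beta|\omega|}/\epsilon$ to the inner integral.

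From here on we consider families of walls labeled by a large parameter $\lambda$, with exposure time $T=e^{\lambda\tau}$ for fixed $\tau>0$. We assume $\ln(1+b)=o(\lambda)$. This is a mild condition, since the proper distance from the wall to the horizon is of order $e^{-b}$.

Set $\epsilon=\lambda^2/T$ and multiply Eq. (22) by $2\epsilon$. By Eq. (21), the times $t>T$ and $t<-\lambda^2$ contribute less than $e^{-\lambda^2}$ to the left side. The remaining times contribute at most $2\mathcal N$. At the center only $l=0$ is present, so

$$2\mathcal N(T,0)+e^{-\lambda^2}\ge c\int d\omega\,\frac{e^{-\beta|\omega|}}{|J_0(\omega+i\epsilon)|^2}.\tag{23}$$

To extract the effect of the cavity resonances, apply Eq. (8) to the $l=0$ profile with radial function $\eta(\sigma)e^{i\Omega\sigma}$. Here $\eta$ is smooth, normalized, and supported in $(a/2,a)$, and $\Omega$ is large. Whatever the wall, $\|(A-\Omega^2)p\|\le C\Omega$. Chebyshev's inequality then places three quarters of the spectral weight of $\sqrt A$ within a fixed distance of $\Omega$. Hence there is a constant $\Delta$ such that

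$$\int_{|\omega-\Omega|\le\Delta}\|y\|^2d\omega\ge\frac{c}{\Omega^2\epsilon}.$$

On the other hand, Eqs. (8) and (13) give $\|y\|^2\le C|J_0|^{-2}\int_{a/2}^\infty|f_0|^2$. Combining these with Eq. (23),

$$2\mathcal N(T,0)+e^{-\lambda^2}\ge\frac{c\,e^{-\beta\Omega}}{\Omega^2}\left[\max_{|\omega-\Omega|\le\Delta}\epsilon\int_{a/2}^\infty|f_0|^2d\sigma\right]^{-1}.\tag{24}$$

The region $\sigma>b$ contributes at most $C$ to the bracket, because there $f_0=e^{iz\sigma}[1+O(1/\Omega)]$. In the rest we can use the inequality, valid for any constant $k>0$,

$$\left|\frac{d}{d\sigma}\ln\big(|f_0'|^2+k^2|f_0|^2\big)\right|\le\frac{|V_0+V-z^2+k^2|}{k}.\tag{25}$$

## V. HEATING LAW

Let $V=\lambda^2P$ on a fixed interval $[a,b]$, where $P$ is nonincreasing and bounded below by a positive constant. A wall of uniform proper density is an example. Constants may now also depend on $P$ and $\tau$. Define

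$$g(\omega)=2\int_a^b\sqrt{[P-\omega^2]_+}\,d\sigma,\qquad\omega_*=\min\{\omega\ge0:g(\omega)\le\tau\}.\tag{26}$$

The main step is to show that, for $\epsilon=1/T$ and $|\omega|<\lambda\omega_*$,

$$\int_a^\infty|f_l|^2d\sigma\ge\exp\big[\lambda g(|\omega|/\lambda)-O(\sqrt\lambda)\big]\tag{27}$$

uniformly in $l$ and $\omega$. This uniformity excludes resonant tunneling in any partial wave.

By symmetry we take $\omega>0$. Write $V+V_l=Q+q$ on $\sigma\ge a$, where $Q=V+[L_l]_+/\sinh^2\sigma$ is nonincreasing. The remainder obeys $|q|\le C_0$ and $\int|q|\le C_0$, with $C_0$ independent of $l$. Let $\kappa=\sqrt{[V-\omega^2-C_0]_+}$, so that $2\int\kappa=\lambda g(\omega/\lambda)-O(1)$. The modulus $F=|f_l|$ and the flux $I=\operatorname{Im}\bar f_lf_l'$ satisfy

$$F''=(V+V_l-\omega^2+\epsilon^2)F+\frac{I^2}{F^3},\qquad I=2\omega\epsilon\int_\sigma^\infty F^2 .\tag{28}$$

Thus $F''\ge\kappa^2F$ wherever $V+V_l\ge\omega^2$.

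On such an interval, once $F$ is nondecreasing in some direction it remains so. It then gains a factor of at least $\cosh\kappa_0x$ over any distance $x$ on which $\kappa\ge\kappa_0$. Divide the wall into about $\sqrt\lambda$ equal pieces. Since $\kappa$ is monotone and $O(\lambda)$, the total gain is at least $\exp[\int\kappa-O(\sqrt\lambda)]$. We call this the growth estimate.

To prove Eq. (27), it therefore suffices to find a point with the following properties. At this point $F\ge\lambda^{-C}$ and $F$ is nondecreasing inward. Between $a$ and this point $V+V_l\ge\omega^2$, and beyond it $\int\kappa=O(\sqrt\lambda)$. There are two cases.

In the first case, $l>\lambda^2$ or $\omega^2\le\frac12\lambda^2\inf P$. Then $V+V_l\ge\omega^2$ throughout the wall, and we only need information at its outer face. For $\sigma\ge b$ we have

$$V_l=\sum_{n\ge1}c_ne^{-2n\sigma},\qquad c_n=4n\,[L_l-(-1)^n\mu^2].$$

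The Frobenius series of $f_l$ gives a convergent expansion $u\equiv F^2=\sum_{n\ge0}u_ne^{-\theta_n\sigma}$, with $\theta_n=2n+2\epsilon$ and $u_0=1$. Equation (6) implies

$$u'''=4(V_l-\omega^2+\epsilon^2)u'+2V_l'u-16\omega^2\epsilon^2\int_\sigma^\infty u ,$$

and matching coefficients gives

$$(\theta_n^2-4\epsilon^2)(\theta_n^2+4\omega^2)\,u_n=4\theta_n\sum_{k=1}^nc_k\,(\theta_{n-k}+k)\,u_{n-k}.\tag{29}$$

If $L_l\ge|\mu^2|$, all the $c_n$ are nonnegative, and hence so are all the $u_n$. This is a complex-frequency version of Hartman's monotonicity property [15]. It follows that $F(b)\ge e^{-\epsilon b}$ and $F'(b)\le0$.

Only finitely many $l$ remain. For these, $f_l(b,z)$ is continuous and nonzero on $0\le\epsilon\le1$, while $f_le^{-izb}\to1$ and $f_l'/f_l=iz+O(1)$ as $|\omega|\to\infty$. So for every $l$,

$$F(b)\ge c,\qquad F'(b)\le CF(b).\tag{30}$$

If $l>\lambda^2$, the point $b$ has the required properties. Otherwise $\kappa\ge\kappa_0=c\lambda$ on the wall, and $F(b-x)\ge F(b)[\cosh\kappa_0x-(C/\kappa_0)\sinh\kappa_0x]$. The inner end of the outermost piece then has them.

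In the second case, $l\le\lambda^2$ and $\omega$ is of order $\lambda$. Choose $R=b+C\ln\lambda$ so that $\int_R^\infty|V_l|\le1$ and $Q(R)\le1$. At $R$ the solution is a free outgoing wave up to relative errors $O(1/\lambda)$. By Eq. (28), $I\ge\omega/2$ for all $\sigma\le R$.

Let $\sigma_1$ be the point where $Q$ falls through $\omega^2-1$. Let $\sigma_2\le\sigma_1$ be the point where it falls through $\omega^2+C_0$. Both exist because $g(\omega/\lambda)>\tau$. On $(\sigma_1,R)$, the quantity $e=|f_l'|^2+(\omega^2-Q)F^2$ obeys

$$de\ge-(|q|+3\omega\epsilon)\,e\,d\sigma ,$$

because $dQ\le0$ and $2F|f_l'|\le e$. Integrating inward from $R$ gives $e\le C\lambda^2$, so $F$ and $|f_l'|$ are $O(\lambda)$ at $\sigma_1$. On $(\sigma_2,\sigma_1)$, which has length $O(\ln\lambda)$, the coefficient $V+V_l-z^2$ is bounded. Grönwall's inequality gives $F(\sigma_2)\le\lambda^C$.

On $[a,\sigma_2]$ we have $V+V_l\ge\omega^2$, so $F$ is convex. This interval contains the support of $\kappa$. Let $\sigma_*$ be the point in it where $F$ is least. On any subinterval of length $\lambda^{-3}$, Eq. (6) gives $\max|f_l'|\le C\lambda^3\max F$. Since $F|f_l'|\ge I\ge\omega/2$, it follows that $\max F\ge c/\lambda$ there. By convexity, $F\ge c/\lambda$ at all points of $[a,\sigma_2]$ at distance $\lambda^{-3}$ or more from $\sigma_*$.

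Applying the growth estimate outward and comparing with $F(\sigma_2)\le\lambda^C$ forces $\int_{\sigma_*}^{\sigma_2}\kappa=O(\sqrt\lambda)$. The point $\sigma_*-\lambda^{-3}$ therefore has the required properties. This proves Eq. (27).

We can now evaluate Eq. (20) with $\epsilon=1/T$ and $t\le T$. By Eq. (10), frequencies $|\omega|\ge\lambda\omega_*$ contribute at most $Ce^{-\gamma\lambda\omega_*}$. For the lower frequencies, Eq. (8) gives

$$\mathcal K[p]\le\frac{4\|y\|^2}{\inf_l\int_a^\infty|f_l|^2}.$$

By Eqs. (9), (11), and (27), their contribution is at most $T\sup_{\omega<\omega_*}e^{-\lambda[\gamma\omega+g(\omega)]+O(\sqrt\lambda)}$. Letting $\gamma\to\beta$, we find at every point of the cavity

$$\mathcal N(e^{\lambda\tau},x)\le e^{-\lambda s(\tau)+o(\lambda)},\qquad s(\tau)=\min_{\omega\ge0}\big\{\beta\omega+[g(\omega)-\tau]_+\big\}.\tag{31}$$

For the converse, take $\Omega=\lambda\bar\omega$ in Eq. (24), with $\bar\omega>0$. Fix $\delta>0$ and split the wall into finitely many pieces, on each of which $P$ varies by less than $\delta^2$. On each piece use Eq. (25) with $k=\lambda\max(\delta,|P-\bar\omega^2|^{1/2})$, evaluated at an interior point. The right side of Eq. (25) is then at most $2\lambda\sqrt{[P-\bar\omega^2]_+}+C\delta\lambda$ for large $\lambda$. In the cavity use $k=\omega$.

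Each change of $k$ costs a factor independent of $\lambda$. Hence $|f_0|^2\le C_\delta e^{\lambda g(\bar\omega)+C\delta\lambda}$ on $[a/2,b]$. Since $\delta$ is arbitrary, the bracket in Eq. (24) is at most $\exp\{\lambda[g(\bar\omega)-\tau]_++o(\lambda)\}$. Optimizing over $\bar\omega$ and comparing with Eq. (31), we arrive at the heating law

$$\boxed{\;\lim_{\lambda\to\infty}\frac1\lambda\ln\frac1{\mathcal N(e^{\lambda\tau},0)}=s(\tau).\;}\tag{32}$$

The exponent $s(\tau)$ is positive exactly when $\tau<g(0)$. On the exponential scale, the lifetime of the shield is thus $\exp(2\int\sqrt U\,dl)$, where $dl$ is proper radial distance.

The renormalized stress tensor differs from its ground state value by the mean of the classical stress tensor of $\Phi$. Equation (12) also holds for derivatives of $\delta_x$, with larger $n$, and time derivatives only add powers of $z$. This difference therefore obeys the bound (31) as well.

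## VI. OPTIMAL MIRRORS

We now drop all assumptions on the shape of $V\ge0$. The wall may have many layers, and their number, position, and strength may depend on $\lambda$, subject to $\ln(1+b)=o(\lambda)$.

Say that a family achieves $(s,\tau)$ if $\mathcal N(e^{\lambda\tau},x)\le e^{-\lambda s+o(\lambda)}$ at each point of the cavity, where $s,\tau>0$. Let $\bar\Lambda=\lim\Lambda/\lambda^2$, passing to a subsequence if necessary. We seek the infimum $\Lambda_*(s,\tau)$ of $\bar\Lambda$ over such families.

A first constraint follows from Eq. (25) with $k=\omega$, which is the argument behind Visser's bound on transmission [16]. It gives $|f_0|^2\le C\exp(\Lambda/\omega+3\epsilon b)$ on $[a/2,b]$, and $\epsilon b\to0$. Equation (24) then requires $s\le\beta\bar\omega+[\bar\Lambda/\bar\omega-\tau]_+$ for every $\bar\omega>0$. Setting $X=\beta\bar\omega<s$, we obtain

$$\beta\bar\Lambda\ge\sup_{0<X<s}X(s+\tau-X)=\begin{cases}s\tau,&\tau\ge s,\\ (s+\tau)^2/4,&\tau\le s.\end{cases}\tag{33}$$

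A second constraint arises because a wall cannot reflect optimally at all frequencies at once. Consider the potential $W$ on the whole line that equals $V_0+V$ for $\sigma>a$ and vanishes otherwise. Let $1/\alpha(\omega)$ be its transmission amplitude, so that $|\alpha|\ge1$, and let $-k_n^2$ be its bound state energies. The first trace formula [17], valid for every real integrable potential [18], states that

$$\frac1\pi\int_{-\infty}^\infty\ln|\alpha|\,d\omega=\frac12\int W\,d\sigma+2\sum_nk_n .\tag{34}$$

Adding $V\ge0$ only raises the bound states, so $\sum_nk_n\le C$ and $\int\ln|\alpha|\le\pi\Lambda/2+C$.

For real $\omega$ we have $|f_0(a)|\le2|\alpha|$ and $|f_0'(a)|\le2|\omega\alpha|$. Equation (13) then gives $|J_0|\le C|\omega+i||\alpha|$. The function $J_0(z)/(z+i)$ is analytic and bounded in the upper half-plane, so its logarithmic modulus lies below the Poisson integral of its boundary values. Because $\ln|\alpha|\ge0$, it follows that

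$$\int_{-\Omega}^{\Omega}\ln|J_0(\omega+i\epsilon)|\,d\omega\le\frac{\pi\Lambda}2+C\Omega\ln\Omega$$

for large $\Omega$. By Jensen's inequality on $[-\Omega,\Omega]$, the right side of Eq. (23) is at least $\exp[-\beta\Omega/2-\pi\Lambda/2\Omega-O(\ln\Omega)]$. Choosing $\Omega=\lambda\sqrt{\pi\bar\Lambda/\beta}$ gives $s\le\sqrt{\pi\beta\bar\Lambda}$, that is,

$$\beta\bar\Lambda\ge s^2/\pi .\tag{35}$$

It remains to exhibit walls that meet these bounds. Consider first a slab with $P=M^2$ and thickness $b-a=\ell$. Here $g=2\ell\sqrt{M^2-\omega^2}$ is concave, so the minimum in Eq. (31) lies at $\omega=0$ or $\omega=\omega_*$. For $\tau<2\ell M$,

$$s(\tau)=\min\Big\{2\ell M-\tau,\ \beta\sqrt{M^2-\tau^2/4\ell^2}\Big\},\qquad\bar\Lambda=M^2\ell .\tag{36}$$

Choose $M=\sqrt2\,s/\beta$ and $\ell=\beta\tau/2s$. The two entries become $(\sqrt2-1)\tau$ and $s$, while $\beta\bar\Lambda=s\tau$. This slab saturates Eq. (33) whenever $\tau\ge(1+\sqrt2)s$.

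For smaller $\tau$, we instead set both entries of Eq. (36) equal to $s$. This gives $\beta\bar\Lambda=s(s+\tau)^2/(2\sqrt{s^2+2s\tau})$. Its ratio to $s\tau$ decreases from $2/\sqrt3$ at $\tau=s$ to $1$ at $\tau=(1+\sqrt2)s$.

Consider next half of a Pöschl-Teller barrier, cut off at $b$. As $b\to\infty$,

$$P=\frac{M^2}{\cosh^2[(\sigma-a)/2]},\qquad g(\omega)\to\beta\,[M-\omega]_+,\qquad\bar\Lambda\to\frac{\beta M^2}{\pi},\tag{37}$$

with $g$ converging uniformly. For this profile the increase of transmission with frequency exactly offsets the Boltzmann factor. Equation (31) gives $s(\tau)\to\beta M-\tau$ for $\tau<\beta M$, so $\beta\Lambda_*\le(s+\tau)^2/\pi$.

Collecting the bounds, we find

$$\boxed{\;\beta\Lambda_*(s,\tau)=s\tau\quad\text{for }\tau\ge(1+\sqrt2)s,\qquad\lim_{\tau\to0}\beta\Lambda_*(s,\tau)=\frac{s^2}{\pi}.\;}\tag{38}$$

In the remaining range,

$$\begin{aligned}\max\Big\{\frac{s^2}\pi,\frac{(s+\tau)^2}4\Big\}\le\beta\Lambda_*&\le\frac{(s+\tau)^2}{\pi},&&\tau\le s,\\ s\tau\le\beta\Lambda_*&\le\frac2{\sqrt3}\,s\tau,&&s\le\tau\le(1+\sqrt2)s .\end{aligned}\tag{39}$$

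The upper and lower bounds never differ by more than a factor $4/\pi$. Restoring $H$ in Eq. (38) gives Eq. (2).

## VII. CONCLUSION

We have shown that a heat shield for de Sitter space needs neither two dimensions, nor conformal symmetry, nor perfect mirrors. A finite wall suppresses the detector response and the thermal stress tensor exponentially, for an exponentially long time. The heating law (32) has a simple reading. Modes above $\lambda\omega_*$ have had time to thermalize but are thinly populated. Those below are only partly filled, and the boundary between the two moves down as time passes.

Screening also has a definite cost. For long exposures, the best wall of weight $\Lambda$ keeps the noise below $\mathcal N$ for a time given by $\ln HT\simeq\Lambda/[T_{\rm dS}\ln(1/\mathcal N)]$. No arrangement of layers improves this exponent over that of a slab. Equation (38) thus gives the least insulation required by an engine of the kind envisaged in [4].

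These results concern exponents, and we have not computed prefactors. They apply to spherical, lossless walls on a fixed background, to detectors at leading order, and to the state (18) within the static patch. Away from the center we have proved only the upper bound (31). The exact value of $\Lambda_*$ in the range (39) remains open. It would also be interesting to include the gravity of the wall, since the mass that fits inside a de Sitter horizon is bounded and should in turn limit the lifetime of any shield.
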